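\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\ten}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[The centre of the enveloping algebra]
{On the centre of the universal enveloping algebra in positive characteristic}
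\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle Braun's conjecture: the centre of the enveloping algebra of a
nilpotent Lie algebra in characteristic $p$ is isomorphic to the Poisson
centre if the nilpotency class is less than $p$, and there is a
counterexample of class $p$ for every $p$. We then prove a Duflo type
theorem for all connected linear algebraic groups in large characteristic.
\end{abstract}

\maketitle

\section{The centre and the Poisson centre} \label{sec1}

The letter $k$ will stand for a field of characteristic $p>0$, and all
Lie algebras will have finite dimension. A Lie algebra $\fg$ acts on its
symmetric algebra $S(\fg)$ and on its enveloping algebra $U(\fg)$. The
invariants are the {\em Poisson centre} $S(\fg)^{\fg}$ and the centre
$Z(\fg)=U(\fg)^{\fg}$.

In characteristic $0$ these two algebras are isomorphic. This was proved
by Dixmier for nilpotent Lie algebras (see \cite{Dix}) and by Duflo
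\cite{Duf} in general. Kontsevich \cite{Kon} extended the isomorphism to
cohomology; see also \cite{PT}. In characteristic $p$, Braun conjectured
that
$$ Z(\fg)\cong S(\fg)^{\fg} $$
for every nilpotent Lie algebra $\fg$ (see \cite{Ben,LS}). The evidence
comes from explicit calculations of both sides, by Ben-Shimol \cite{Ben}
for the nilradicals of classical Borel subalgebras, and by Lopes de Jesus
and Schneider \cite{LS} in dimension at most six. Outside the nilpotent
case, the centre has been described for semisimple groups \cite{Vel,KW},
for certain centralizers \cite{Top}, and for a class of algebraic Lie
algebras with well behaved invariants \cite{Tik}.

In Section \ref{sec3} we prove Braun's conjecture, together with its
cohomological extension, for all Lie algebras of class less than $p$, and
show that this bound is sharp for every $p$. Section \ref{sec4} deals
with arbitrary connected linear algebraic groups, for large $p$.

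Our starting point is the method by which Moerdijk and Mr\v{c}un
\cite{MM} prove their Cartier-Milnor-Moore theorem. They compare an
enveloping algebra with a symmetric algebra as {\em coalgebras}, using
that a coalgebra map into a symmetric algebra is given by its first
component. This property requires characteristic $0$, but it has a
version with divided powers, which we apply to the multiplication of
$U(\fg)$. Equivariant coalgebra maps of this kind were used in
characteristic $p$ by Mil'ner and by Friedlander and Parshall \cite{FP}.
The factorization of the Campbell-Hausdorff series in Section \ref{sec3}
goes back to Kashiwara and Vergne \cite{KV}, and was applied to
$p$-groups by Boyarchenko and Sabitova \cite{BS}.

For the rest of this section, suppose that $k$ is algebraically closed
and that $\fg$ is a restricted Lie algebra of dimension $n$. Its
{\em index} $i$ is the least corank of the forms $\chi([x,y])$, for
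$\chi\in\fg^{*}$. The map
$$ \xi\!:\fg\to Z(\fg)\;,\qquad \xi(x)=x^{p}-x^{[p]}\;,$$
extends to a $p$-semilinear ring isomorphism $\xi$ from $S(\fg)$ onto a
subalgebra $Z_{0}$ of $Z(\fg)$, called the {\em $p$-centre}. The algebra
$U(\fg)$ is free of rank $p^{n}$ over $Z_{0}$. We write $F_{0}\subset F$
for the fields of fractions of $Z_{0}\subset Z(\fg)$. Then
$D=U(\fg)\ten_{Z_{0}}F_{0}$ is a division algebra with centre $F$.

We shall twice use the following standard fact. If $E/E'$ is a finite
extension of fields of characteristic $p$, and $E$ has $q$ derivations
over $E'$ which are linearly independent over $E$, then
\begin{equation} \label{eq1}
[E:E'E^{p}]\geq p^{q}\;.
\end{equation}

\begin{lem} \label{lem1.1}
The algebras $S(\fg)^{\fg}$ and $Z(\fg)$ are normal domains, finite of
rank at most $p^{i}$ over $S(\fg)^{p}$ and $Z_{0}$ respectively.
\end{lem}

\begin{proof}
Finiteness is clear. The normality of $Z(\fg)$ is a theorem of Zassenhaus
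\cite{Zas}, while $S(\fg)^{\fg}$ is the intersection of $S(\fg)$ with a
subfield of $E=\Frac S(\fg)$. The derivations $\ad x$ span a space of
dimension $n-i$ over $E$. By (\ref{eq1}), their field of constants has
degree at most $p^{i}$ over $E^{p}$. Finally, we have
$\gr Z(\fg)\subset S(\fg)^{\fg}$ and $\gr Z_{0}=S(\fg)^{p}$. The bound
for $Z(\fg)$ follows by comparing the growth of the dimensions of the
filtered pieces.
\end{proof}

\section{The exponential map} \label{sec2}

Let $V$ be a vector space over $k$ with basis $e_{1},\ldots,e_{n}$ and
coordinates $t_{1},\ldots,t_{n}$. We regard $S(V)$ as a bialgebra in
which $V$ is primitive. The dual algebra $\cO(V)=S(V)^{*}$ consists of
the formal divided power series $\sum c_{\alpha}t^{[\alpha]}$, where the
$t^{[\alpha]}$ are dual to the monomials $e^{\alpha}$.

The ideal of series without constant term has divided powers. A
continuous homomorphism $\cO(W)\to\cO(V)$ which preserves divided powers
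is determined by the images of the coordinates, and these can be any
series without constant term. In dual terms, every linear map
$S(V)\to W$ which vanishes on $1$ is the first component of a unique
coalgebra map $S(V)\to S(W)$ whose transpose preserves divided powers.
This is our substitute for \cite[Proposition A.2]{MM}.

In particular, a polynomial map $\Phi\!:V\to W$ with $\Phi(0)=0$ induces
a coalgebra map
$$ \Phi_{*}\!:S(V)\to S(W)\;,\qquad
   \Phi_{*}(f)=\sum_{\alpha}\langle f,\Phi^{[\alpha]}\rangle\,e^{\alpha}\;.$$
Here $e^{\alpha}$ runs over the monomials in a basis of $W$, and
$\Phi^{[\alpha]}=\prod_{j}\Phi_{j}^{[\alpha_{j}]}$ is formed from the
coordinates $\Phi_{j}$ of $\Phi$. By uniqueness, this construction
respects composition and cartesian products. It works equally well for
free modules over $k[\epsilon]/(\epsilon^{2})$.

\begin{ex} \label{ex2.1} \rm
(1) If $\Phi$ is linear, then $\Phi_{*}=S(\Phi)$. Thus the diagonal of
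$V$ induces the comultiplication of $S(V)$, and the addition
$\add\!:V\times V\to V$ induces the multiplication.

(2) Let $\fg$ be a nilpotent Lie algebra of class less than $p$. The
Campbell-Hausdorff series defines a polynomial group law
$$ \mu\!:\fg\times\fg\to\fg\;,\qquad
   \mu(x,y)=x+y+\tfrac{1}{2}[x,y]+\cdots\;,$$
and this group acts on $\fg$ by $\Ad(x,y)=e^{\ad x}y$ (see \cite{Laz};
for $p=2$ the law is just addition). Therefore
$f*f'=\mu_{*}(f\ten f')$ is an associative product on $S(\fg)$ with unit
$1$, and $\Ad_{*}$ makes $S(\fg)$ into a module over $(S(\fg),*)$.

For $x\in\fg$ we have
\begin{equation} \label{eq2}
\Ad_{*}(x\ten f)=(\ad x)(f)\;.
\end{equation}
Indeed, pairing with $x$ in the first variable amounts to substituting
$\epsilon x$ for this variable, with $\epsilon^{[l]}=0$ for $l\geq 2$,
and taking the coefficient of $\epsilon$. The substitution sends the
pull-back of $t_{j}^{[l]}$ along $\Ad$ to
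$t_{j}^{[l]}+\epsilon\,t_{j}^{[l-1]}(t_{j}\circ\ad x)$, so this
coefficient is given by the transpose of $\ad x$.
\end{ex}

For $\fg$ as in (2), choose a basis $e_{j}$ and integers $w_{j}\geq 1$
such that the $l$-th term of the lower central series is spanned by the
$e_{j}$ with $w_{j}\geq l$. We give both $e^{\alpha}$ and $t^{[\alpha]}$
the {\em weight} $w(\alpha)=\sum\alpha_{j}w_{j}$. A bound on the weight
of an element will mean that bound for all its monomials. If a map
$\fg\times\fg\to\fg$ is given by a Lie polynomial, then its $j$-th
coordinate has weight at most $w_{j}$.

\begin{prop} \label{prop2.2}
Let $\fg$ be nilpotent of class less than $p$. There is a unique
isomorphism of algebras
$$ \sigma\!:(S(\fg),*)\to U(\fg) $$
which is the identity on $\fg$. It is a map of $\fg$-modules, and
$\sigma(e^{\alpha})$ is a linear combination of ordered monomials of
weight at least $w(\alpha)$.
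\end{prop}

\begin{proof}
Since $\mu$ agrees with $\add$ to first order, the product $*$ respects
the filtration by degree and induces the usual product on the associated
graded space. For $x,y\in\fg$ we have $x*y-y*x=[x,y]$. This gives an
algebra map $U(\fg)\to(S(\fg),*)$, which is bijective by the
Poincar\'{e}-Birkhoff-Witt theorem. Let $\sigma$ be its inverse.

The automorphism $1+\epsilon\ad x$ of $\fg[\epsilon]$ commutes with
$\mu$, so the action of $x$ on $S(\fg)$ is a derivation of $*$. It agrees
with $f\mapsto x*f-f*x$ on the generating subspace $\fg$, and hence
everywhere. Thus $\sigma$ is a map of $\fg$-modules.

The element $\mu^{[\alpha]}$ has weight at most $w(\alpha)$, so $\mu_{*}$
does not lower weights. The ordered $*$-monomial with exponent $\alpha$
is therefore the sum of $e^{\alpha}$ and terms of lower degree and of
weight at least $w(\alpha)$. The last assertion follows by induction on
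the degree.
\end{proof}

We refer to $\sigma$ as the {\em exponential map}. It takes the place of
symmetrization, whose usual formula is not available in degrees $\geq p$.

Now let $\fh$ be a nilpotent Lie algebra of class less than $p$, with a
basis as above. By an {\em equivariant comodule} we mean an $\fh$-module
$N$ with an $\fh$-linear coaction $\rho\!:N\to S(\fh)\ten N$. A
polynomial map $\gamma\!:\fh\to\fh$ with $\gamma(0)=0$ defines a natural
operator $\gamma_{N}$ on such comodules, namely the composition
$$ N\xrightarrow{\;\rho\;} S(\fh)\ten N
   \xrightarrow{\;\sigma\gamma_{*}\ten 1\;} U(\fh)\ten N
   \longrightarrow N\;.$$
For $N=S(\fh)$, Example \ref{ex2.1} shows that
\begin{equation} \label{eq3}
\gamma_{S(\fh)}=\Psi_{*}\;,\qquad\text{where }\ \Psi(z)=e^{\ad\gamma(z)}z\;.
\end{equation}

\begin{lem} \label{lem2.3}
Suppose that the $j$-th coordinate of $\gamma$ has weight at most $w_{j}$,
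for all $j$. Then $\gamma_{N}$ is the identity on $N^{\fh}$, for every
equivariant comodule $N$.
\end{lem}

\begin{proof}
The algebra $\cO(\fh)$ acts on $N$ by
$\varphi\cdot v=(\varphi\ten 1)\rho(v)$, and this action is $\fh$-linear.
If $v$ is invariant, then $\varphi\mapsto\varphi\cdot v$ is a map of
$U(\fh)$-modules, and therefore
$$ \gamma_{N}(v)
   =\sum_{\alpha}\sigma(e^{\alpha})\bigl(\gamma^{[\alpha]}\cdot v\bigr)
   =\sum_{\alpha}\bigl(\sigma(e^{\alpha})\gamma^{[\alpha]}\bigr)\cdot v\;.$$
The term with $\alpha=0$ is $v$. For $\alpha\neq 0$, the element
$\gamma^{[\alpha]}$ has weight at most $w(\alpha)$ and no constant term.
The action of $e_{j}$ on $\cO(\fh)$ preserves degrees and lowers weights
by at least $w_{j}$. By Proposition \ref{prop2.2}, the element
$\sigma(e^{\alpha})\gamma^{[\alpha]}$ has weight at most $0$. It still
has no constant term, so it vanishes.
\end{proof}

\section{A Duflo theorem for nilpotent Lie algebras} \label{sec3}

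The exponential map identifies the cohomology groups of $\fg$ with
coefficients in $S(\fg)$ and in $U(\fg)$. Both are graded algebras, and
the second is the Hochschild cohomology of $U(\fg)$.

\begin{theo} \label{theo3.1}
Let $k$ be any field of characteristic $p>0$.
\begin{enumerate}
\item [(i)] If $\fg$ is a nilpotent Lie algebra over $k$ of class less
than $p$, then $\sigma$ induces an isomorphism of graded algebras
$$ H^{*}(\fg,S(\fg))\to H^{*}(\fg,U(\fg))\;.$$
\item [(ii)] There is a nilpotent Lie algebra $\fg$ over $k$ of class $p$
for which the $k$-algebras $S(\fg)^{\fg}$ and $Z(\fg)$ are not
isomorphic.
\end{enumerate}
\end{theo}

In degree $0$, part (i) says that $\sigma$ restricts to an algebra
isomorphism $S(\fg)^{\fg}\to Z(\fg)$. Together with (ii), this gives the
answer to Braun's question:

\begin{cor} \label{cor3.2}
Braun's conjecture holds for all nilpotent Lie algebras over $k$ of class
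at most $c$ if and only if $c<p$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{theo3.1}]
(i) In the free nilpotent Lie algebra of class $p-1$ on $x$ and $y$,
there are elements $A$ and $B$ such that
$$ \mu(x,y)=e^{\ad A}x+e^{\ad B}y\;.$$
Indeed, $A=B=0$ solves this equation in degree $1$. If it holds up to
degree $l$, then the error in degree $l+1$ can be written as
$[A',x]+[B',y]$, with $A'$ and $B'$ of degree $l$. Adding $A'$ and $B'$
to $A$ and $B$ removes this error and does not affect lower degrees.

Put $\fh=\fg\times\fg$, so that $S(\fh)=S(\fg)\ten S(\fg)$. The map
$\gamma=(A,B)\!:\fh\to\fh$ satisfies the hypothesis of Lemma
\ref{lem2.3}. With $\Psi$ as in (\ref{eq3}) we have $\mu=\add\circ\Psi$,
and hence
$$ \mu_{*}=\add_{*}\circ\,\Psi_{*}\;.$$
If $f,f'\in S(\fg)^{\fg}$, then $f\ten f'$ is $\fh$-invariant. It is
fixed by $\Psi_{*}$, so $f*f'=ff'$. This proves (i) in degree $0$.

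For the general case, embed $\fg$ diagonally in $\fh$. The two products
on $H^{*}(\fg,S(\fg))$ are obtained by composing
$$ H^{*}(\fg,S(\fg))^{\ten 2}\longrightarrow H^{*}(\fh,S(\fh))
   \xrightarrow{\;\res\;} H^{*}(\fg,S(\fh)) $$
with $\add_{*}$ and with $\mu_{*}$. The map $\gamma$ commutes with the
diagonal action of $1+\epsilon\ad x$, for $x\in\fg$. Thus $\gamma_{*}$ is
$\fg$-linear, and so is each $\gamma_{N}$. It suffices to show that
$\Psi_{*}$ acts as the identity on the image of $\res$.

Let $k\to I^{\bullet}$ be an injective resolution of $\fh$-modules. Then
$N^{\bullet}=S(\fh)\ten I^{\bullet}$ is a resolution of $S(\fh)$ by
equivariant comodules, with the coaction on the first factor. Its terms
are direct sums of the modules $S^{l}(\fh)\ten I^{j}$, which are
injective over $\fh$ and over $\fg$. Hence $\res$ is induced by the
inclusion $(N^{\bullet})^{\fh}\subset(N^{\bullet})^{\fg}$. The operator
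$\gamma_{N^{\bullet}}$ is a $\fg$-linear chain map which extends
$\Psi_{*}$, and by Lemma \ref{lem2.3} it is the identity on
$(N^{\bullet})^{\fh}$. This proves (i).

(ii) The examples will be defined over the prime field. Both centres
commute with extension of scalars, so we may assume that $k$ is
algebraically closed. In a Lie algebra of class $p$ we have
$(\ad y)^{p}=0$ for all $y$. There is thus a restricted structure which
vanishes on any given basis, and Lemma \ref{lem1.1} applies.

Suppose first that $p$ is odd. Let $\fg$ have the basis
$x,v_{1},\ldots,v_{p},b$, with nonzero brackets
$$ [x,v_{j}]=v_{j+1}\;,\qquad [v_{j},v_{p-j}]=(-1)^{j+1}b
   \qquad (0<j<p)\;.$$
This is a nilpotent Lie algebra of class $p$, in which $a=v_{p}$ and $b$
are central. If $\chi(b)\neq 0$, the form $\chi([\;,\;])$ has rank $p-1$.
The index of $\fg$ is therefore $3$. Put
$$ q=\frac{1}{2}\sum_{j=1}^{p}(-1)^{j}v_{j}v_{p+1-j}\;,\qquad z=bx+q\;.$$
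The two factors in each summand of $q$ commute. We have $[x,q]=0$,
because the resulting sum telescopes, and $[q,v_{j}]=-bv_{j+1}$ for
$j<p$. Thus $z$ is invariant, in $U(\fg)$ as well as in $S(\fg)$, and
$z^{p}=b^{p}x^{p}+q^{p}$.

To compute $q^{p}$ in $U(\fg)$, let $m=(p+1)/2$ and write
$q=q_{1}+q_{2}$, where
$$ q_{1}=\sum_{j<m}(-1)^{j}v_{j}v_{p+1-j}\;,\qquad
   q_{2}=\tfrac{1}{2}(-1)^{m}v_{m}^{2}\;.$$
By induction on $l$, a Lie monomial of length $l$ in the summands of
$q_{1}$ is a linear combination of elements $b^{l-1}v_{j}v_{j'}$ with
$j<m<j'\leq p$ and $j+j'=p+l$. There are no such elements for $l=p$. By
Jacobson's formula, $q_{1}^{p}$ is the sum of the $p$-th powers of its
summands.

The element $q_{2}$ belongs to the commutative algebra
$k[v_{m},\ldots,v_{p},b]$, on which $\ad q_{1}$ acts as $-b\ad x$.
Jacobson's formula now gives
$q^{p}=q_{1}^{p}+q_{2}^{p}+(\ad q_{1})^{p-1}(q_{2})$, where
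$$ (\ad q_{1})^{p-1}(q_{2})
   =\tfrac{1}{2}(-1)^{m}\binom{p-1}{m-1}a^{2}b^{p-1}
   =-\tfrac{1}{2}a^{2}b^{p-1}\;.$$

For $\lambda\in k$, let $A_{\lambda}$ be the quotient of
$k[X,V_{1},\ldots,V_{p-1},a,b,z]$ by the relation
$$ z^{p}=b^{p}X-a^{p}V_{1}
   +\frac{1}{2}\sum_{j=2}^{p-1}(-1)^{j}V_{j}V_{p+1-j}
   -\lambda a^{2}b^{p-1}\;.$$
Sending $X$ to $x^{p}$ and $V_{j}$ to $v_{j}^{p}$, we obtain
homomorphisms
\begin{equation} \label{eq4}
A_{0}\to S(\fg)^{\fg}\;,\qquad A_{1/2}\to Z(\fg)\;.
\end{equation}
The right hand side of the relation is not a $p$-th power, so
$A_{\lambda}$ is a domain of dimension $p+2$. Its quotient by the
Jacobian ideal is
\begin{equation} \label{eq5}
k[X,V_{1},a,b,z]/(a^{p},\,b^{p},\,z^{p},\,
   \lambda ab^{p-1},\,\lambda a^{2}b^{p-2})\;.
\end{equation}
The singular locus of the hypersurface thus has codimension $p$, and
$A_{\lambda}$ is normal.

Moreover, $A_{\lambda}$ is free of rank $p^{3}$ over
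$k[X,V_{1},\ldots,V_{p-1},a^{p},b^{p}]$, and the maps (\ref{eq4}) identify
this subalgebra with $S(\fg)^{p}$ and with $Z_{0}$. Hence they are finite
and injective. They are birational by Lemma \ref{lem1.1}, and by
normality they are isomorphisms.

The Jacobian ideal is a Fitting ideal of the module of K\"{a}hler
differentials, so (\ref{eq5}) depends only on the $k$-algebra
$A_{\lambda}$. The ring (\ref{eq5}) has a single minimal prime. Its
length at this prime is $p^{3}$ for $\lambda=0$, and $p(p^{2}-2p+3)$ for
$\lambda\neq 0$. Therefore $A_{0}$ and $A_{1/2}$ are not isomorphic.

For $p=2$, let $\fg$ have the basis $x_{1},x_{2},x_{3},a_{1},a_{2},a_{3}$,
where the $a_{j}$ are central and
$$ [x_{1},x_{2}]=a_{3}\;,\qquad [x_{2},x_{3}]=a_{1}\;,\qquad
   [x_{3},x_{1}]=a_{2}\;.$$
It has class $2$ and index $4$. The element $z=\sum a_{j}x_{j}$ is
invariant, and with $X_{j}=x_{j}^{2}$ it satisfies
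$$ z^{2}=a_{1}^{2}X_{1}+a_{2}^{2}X_{2}+a_{3}^{2}X_{3}
   +\lambda a_{1}a_{2}a_{3}\;,$$
where $\lambda=0$ in $S(\fg)$ and $\lambda=1$ in $U(\fg)$. Both
hypersurfaces are singular only in codimension $3$, and have rank $2^{4}$
over $k[X_{j},a_{j}^{2}]$. As before, their coordinate rings are
$S(\fg)^{\fg}$ and $Z(\fg)$. The quotients by the Jacobian ideals are
$$ k[X_{j},a_{j},z]/(z^{2},\,a_{1}^{2},\,a_{2}^{2},\,a_{3}^{2},\,
   \lambda a_{1}a_{2},\,\lambda a_{2}a_{3},\,\lambda a_{1}a_{3})\;.$$
Their generic lengths are $16$ and $8$, which completes the proof.
\end{proof}

\begin{rem} \label{rem3.3} \rm
For $p=3$, the example is the free nilpotent Lie algebra of class $3$ on
two generators, which has dimension $5$. The abstract of \cite{LS}
reports the conjecture in dimension at most six, after assuming that $p$
is not smaller than the class. The example shows that the case of
equality cannot be included in such a statement without exceptions.
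\end{rem}

\section{A Duflo theorem for algebraic groups} \label{sec4}

Let $G$ be a connected linear algebraic group over $\CC$, with Lie algebra
$\fg$ of dimension $n$ and index $i=n-2d$. The identity component of the
stabilizer of the generic point of $\fg^{*}$ is the product of a torus
and a vector group (see the appendix). We denote the dimension of this
torus by $r$.

Choose a model of $G$ over a finitely generated subring $R\subset\CC$. In
this section $k$ is algebraically closed, and is equipped with a
homomorphism $R\to k$. A statement holds {\em for almost all} $k$ if it
holds whenever a certain nonzero element of $R$ stays nonzero in $k$. For
a group defined over a number field, this excludes finitely many
characteristics.

In proving such a statement about $G_{k}$ we may replace $R$ by any
larger finitely generated subring of $\CC$, by Chevalley's theorem. We
use the standard results on spreading out \cite[\S\S 8, 9, 11]{EGA}. The
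notation $Z_{0}$, $F_{0}$, $F$ and $D$ of Section \ref{sec1} now refers
to $\fg_{k}$.

\begin{theo} \label{theo4.1}
For almost all $k$, the following statements hold.
\begin{enumerate}
\item [(i)] The algebras $S(\fg_{k})^{G_{k}}$ and $U(\fg_{k})^{G_{k}}$
are isomorphic as filtered algebras.
\item [(ii)] The extension $F/F_{0}$ has separable degree $p^{r}$ and
inseparable degree $p^{i-r}$, and the $p$-th power of any element of $F$
is separable over $F_{0}$.
\item [(iii)] The isomorphism $S(\fg_{k})^{p}\to Z_{0}$, given by
$x^{p}\mapsto\xi(x)$, extends to an algebra isomorphism
$S(\fg_{k})^{\fg_{k}}\to Z(\fg_{k})$ if and only if $r=0$.
\end{enumerate}
\end{theo}

Nothing is assumed about the invariants, which need not be finitely
generated. The total degree $p^{i}$ in (ii) is known: it expresses the
first Kac-Weisfeiler conjecture, which Martin, Stewart and Topley
\cite{MST} proved for large $p$. In contrast with Theorem \ref{theo3.1},
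we obtain no explicit bound on $p$, and (iii) concerns only isomorphisms
which extend the given map.

\begin{proof}
(i) Write $S=S(\fg)$ and $U=U(\fg)$. Let $G'$ be the product of $[G,G]$
and the unipotent radical of $G$. It is connected and has no nontrivial
characters, and $G/G'$ is a torus. The algebra $Y=S^{G'}$ is spanned by
the homogeneous semi-invariants of $G$, and it contains all factors in
$S$ of its nonzero elements. The field $\Frac Y=(\Frac S)^{G'}$ is
algebraically closed in $\Frac S$.

We use Duflo's theorem in its form for semi-invariants \cite{Duf,RV}:
there is a $G$-equivariant algebra homomorphism $\beta\!:Y\to U$ such
that $\beta(y)$ has principal symbol $y$, for every homogeneous $y\neq 0$.
Since $Y$ need not be finitely generated, we first describe it by a
finite amount of data.

Choose a subalgebra $Y_{0}\subset Y$ with $\Frac Y_{0}=\Frac Y$,
generated by finitely many homogeneous semi-invariants. The largest open
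subset of its spectrum over which $S$ is faithfully flat is not empty,
and is stable under the torus $G/G'\times\GG_{m}$. Hence $S[1/e]$ is
faithfully flat over $Y_{0}[1/e]$, for some nonzero homogeneous
semi-invariant $e\in Y_{0}$. It follows that $Y[1/e]=Y_{0}[1/e]$.

Write $e=\prod e_{j}^{n_{j}}$, with the $e_{j}$ irreducible and pairwise
non-proportional. They are homogeneous semi-invariants. The $e_{j}$-adic
valuation of $\Frac S$ restricts to a valuation of $\Frac Y$, whose
residue field is $\Frac(Y/e_{j}Y)$. The transcendence degree of an
extension of residue fields is at most that of the extension of valued
fields. Therefore $Y/e_{j}Y$ has transcendence degree exactly one less
than $Y$.

Adjoin to $Y_{0}$ the $e_{j}$ and homogeneous semi-invariants which give
a transcendence basis of each $Y/e_{j}Y$, and then normalize. We obtain
a finitely generated normal subalgebra $Y_{1}\subset Y$, graded and
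stable under $G$, in which the primes $I_{j}=Y_{1}\cap e_{j}S$ have
height one. The localization at $I_{j}$ is a discrete valuation ring with
uniformizer $e_{j}$. Thus there are homogeneous elements
$h_{j}\in Y_{1}\setminus I_{j}$ such that
\begin{equation} \label{eq6}
h_{j}I_{j}\subset e_{j}Y_{1}\;.
\end{equation}

We spread out these data over $R$. For almost all $k$, we then have
(\ref{eq6}) and the following properties.
\begin{enumerate}
\item [(a)] The maps $Y_{1,k}\to S_{k}$ and
$(Y_{1}/I_{j})_{k}\to S_{k}/e_{j}S_{k}$ are injective. The $e_{j}$ are
irreducible and pairwise non-proportional in $S_{k}$, and $e_{j}$ does
not divide $h_{j}$.
\item [(b)] The algebra $S_{k}[1/e]$ is faithfully flat over
$Y_{1,k}[1/e]$. The geometric generic fibre is integral and has a dense
$G'_{k}$-orbit. (In characteristic $0$, the last assertion is
Rosenlicht's theorem.)
\item [(c)] The map $\beta$ induces a $G_{k}$-equivariant homomorphism
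$Y_{1,k}\to U_{k}$ which preserves principal symbols.
\end{enumerate}
By (b), a $G'_{k}$-invariant polynomial is constant on the geometric
generic fibre. It therefore lies in $\Frac Y_{1,k}$, and by faithful
flatness in $Y_{1,k}[1/e]$. So $\beta$ extends to an equivariant
homomorphism $S_{k}^{G'_{k}}\to D$. We claim that its image lies in
$U_{k}$.

The elements $E_{j}=\beta(e_{j})$ are semi-invariants, so each
$E_{j}U_{k}$ is a two-sided ideal. The quotient $U_{k}/E_{j}U_{k}$ is a
domain, because its associated graded algebra is $S_{k}/e_{j}S_{k}$. By
(a) and (c), neither $\beta(h_{j})$ nor any $E_{j'}$ with $j'\neq j$
vanishes in this quotient.

Suppose that $y\in Y_{1,k}$ is divisible by $e_{j}^{l}$ in $S_{k}$.
Repeated use of (a) and (\ref{eq6}) gives
$h_{j}^{l}y\in e_{j}^{l}Y_{1,k}$. Hence
$\beta(h_{j})^{l}\beta(y)\in E_{j}^{l}U_{k}$, and removing one factor
$E_{j}$ at a time we find $\beta(y)\in E_{j}^{l}U_{k}$. Now take
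$y\in S_{k}^{G'_{k}}$, and choose $l$ with $e^{l}y\in Y_{1,k}$. Then
$\beta(e^{l}y)$ is divisible by each of the commuting elements
$E_{j}^{ln_{j}}$, and therefore by their product $\beta(e)^{l}$. This
proves the claim.

The resulting map $S_{k}^{G_{k}}\to U_{k}^{G_{k}}$ preserves principal
symbols, so it is injective. The symbol of an invariant is invariant, and
induction on the degree shows that the map is surjective.

(ii) For almost all $k$, the derivations of Proposition \ref{propA.2}
reduce to derivations $\delta_{1},\ldots,\delta_{i-r}$ of $D$. For each
of them, in the notation of that proposition, we have
$$ \delta(\xi(x))=(\ad x)^{p-1}(\delta x)-\delta(x^{[p]})
   =x^{p}w-x^{[p]}w=0\;,$$
because $w$ is a vector in a $G_{k}$-module. They restrict to derivations
of the centre $F$ over $F_{0}$. These are linearly independent, since a
nonzero minor stays nonzero for almost all $k$. By (\ref{eq1}),
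\begin{equation} \label{eq7}
[F:F_{0}F^{p}]\geq p^{i-r}\;.
\end{equation}

Next, let $L$ be an algebraic closure of $k(\fg_{k}^{*})$, and let
$\chi\in\fg_{L}^{*}$ be the generic point. The formula
$\xi(x)\mapsto\chi(x)^{p}$ embeds $F_{0}$ in $L$, and
$U_{\chi}=D\ten_{F_{0}}L$ is the reduced enveloping algebra at $\chi$.
The number of its simple modules is the separable degree of $F/F_{0}$.
Their dimension is the square root of $\dim_{F}D$. For almost all $k$ the
index of $\fg_{k}$ is $i$, so this dimension is at least $p^{d}$, by
Lemma \ref{lem1.1}.

By spreading out Lemma \ref{lemA.3} we obtain, for almost all $k$, a
solvable subgroup $P=T'\ltimes N$ of codimension $d$ in $G_{L}$, where
$T'$ is a torus and $N$ is unipotent. Its Lie algebra $\fp$ satisfies
$\chi([\fp,\fp])=0$, and a subtorus $T\subset T'$ of dimension $r$ fixes
$\chi$. We may also assume that the $p$-th power map vanishes on
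$\Lie N$.

Consider the linear forms $\theta$ on $\fp$ which agree with $\chi$ on
$\Lie N$ and satisfy $\theta(t)^{p}-\theta(t)=\chi(t)^{p}$ on a basis of
$\Lie T'$ with $t^{[p]}=t$. They are characters of the reduced enveloping
algebra $U_{\chi}(\fp)$, and they have $p^{r}$ different restrictions to
$\Lie T$. The induced modules
$$ M_{\theta}=U_{\chi}\ten_{U_{\chi}(\fp)}L_{\theta} $$
have dimension $p^{d}$, so they are simple.

The torus $T$ fixes $\chi$ and $\theta$, and acts on $M_{\theta}$ through
its adjoint action on $U_{\chi}$. The weights of this action, with their
multiplicities, do not depend on $\theta$. An element $t\in\Lie T$ acts
on the module $M_{\theta}$ as the sum of the derivative of this action
and the scalar $\theta(t)$. By Schur's lemma, an isomorphism
$M_{\theta}\to M_{\theta'}$ intertwines the actions of $T$ up to a
character. This character is trivial, since the weights agree. Hence
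$\theta=\theta'$ on $\Lie T$.

There are thus at least $p^{r}$ simple modules, so the separable closure
$F_{s}$ of $F_{0}$ in $F$ has degree at least $p^{r}$. Since
$F_{s}\subset F_{0}F^{p}$ and $[F:F_{0}]\leq p^{i}$, both this inequality
and (\ref{eq7}) are equalities, and $F_{s}=F_{0}F^{p}$.

(iii) If the extension exists, then $Z(\fg_{k})^{p}\subset Z_{0}$, and
$r=0$ by (ii). Conversely, let $r=0$. Then $F^{p}\subset F_{0}$, and
$Z(\fg_{k})^{p}\subset Z_{0}$ because $Z_{0}$ is normal. We can therefore
define an injective homomorphism of $k$-algebras
$$ \pi\!:Z(\fg_{k})\to S(\fg_{k})\;,\qquad \pi(z)=\xi^{-1}(z^{p})\;,$$
which sends $\xi(x)$ to $x^{p}$. It commutes with $G(k)$. As $G_{k}$ is
smooth, $\pi$ is a map of $G_{k}$-modules, and hence of
$\fg_{k}$-modules. Its image is thus a normal subalgebra of
$S(\fg_{k})^{\fg_{k}}$, of rank $p^{i}$ over $S(\fg_{k})^{p}$. By Lemma
\ref{lem1.1}, it is all of $S(\fg_{k})^{\fg_{k}}$.
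\end{proof}

\appendix

\section{The generic coadjoint orbit} \label{secA}

Here we prove the statements in characteristic $0$ which were used in
Section \ref{sec4}. The two lemmas belong to the classical theory of the
coadjoint representation (compare \cite{DDV,Dix}).

We keep the notation $G$, $\fg$, $S$, $U$, $i$ and $d$. Let $\Omega$ be
an algebraic closure of $\Frac S$, and let $\chi\in\fg_{\Omega}^{*}$ be
the generic point. Denote its stabilizer by $C\subset G_{\Omega}$, and
put $\fc=\Lie C$. The field $K=(\Frac S)^{G}$ is algebraically closed in
$\Frac S$, and has transcendence degree $i$ by Rosenlicht's theorem.

Every element of $K$ is a quotient of two semi-invariants with the same
character. So $K$ has generators $f_{1},\ldots,f_{m}$ which are quotients
of homogeneous semi-invariants. We number them so that
$f_{1},\ldots,f_{i}$ is a transcendence basis. The differentials of
$f_{1},\ldots,f_{i}$ at $\chi$ form a basis of $\fc$, and are fixed by
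$C$. Thus the identity component $C^{\circ}$ is central in $C$. In
particular,
$$ C^{\circ}=T\times\GG_{a}^{\,i-r} $$
for a torus $T$ of dimension $r$.

\begin{lem} \label{lemA.1}
The orbit $G_{\Omega}/C$ is affine. Its coordinate ring is
$B\ten_{K}\Omega$, where $B=K\cdot S[1/e]\subset\Frac S$ for a suitable
semi-invariant $e$.
\end{lem}

\begin{proof}
Contract the $d$-th exterior power of the Poisson bivector of $\fg^{*}$
with a constant volume form. The result is a semi-invariant polynomial
$i$-form $\omega$. It is nonzero exactly at the points whose orbit has
dimension $2d$, and at these points it spans the top exterior power of
the conormal space of the orbit. Hence
$\omega=f\,df_{1}\wedge\cdots\wedge df_{i}$ for a rational semi-invariant
$f$. Choose $e$ so that $f$, $f^{-1}$ and all the $f_{j}$ belong to
$S[1/e]$.

The spectrum of $B\ten_{K}\Omega$ is the fibre of $(f_{1},\ldots,f_{m})$
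through $\chi$ in the open set $e\neq 0$. It is integral, of dimension
$2d$. By generic smoothness, $(f_{1},\ldots,f_{i})$ is a submersion at
all its points. Thus $\omega$ has no zeros there, and every orbit in the
fibre is open. It follows that the fibre is a single orbit.
\end{proof}

\begin{prop} \label{propA.2}
There are a nonzero semi-invariant $E\in U$ and derivations
$\delta_{1},\ldots,\delta_{i-r}\!:U\to E^{-1}U$ with the following
properties.
\begin{enumerate}
\item [(i)] For each $\delta=\delta_{l}$ there are a finite dimensional
$G$-submodule $W\subset E^{-1}U$ and a vector $w$ in a finite dimensional
$G$-module containing $W$, such that $\delta(x)=xw\in W$ for all
$x\in\fg$.
\item [(ii)] There are central elements $z_{1},\ldots,z_{i}$ of the
division ring of fractions of $U$, each a quotient of semi-invariants,
for which the matrix $(\delta_{l}(z_{j}))$ has rank $i-r$.
\end{enumerate}
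\end{prop}

\begin{proof}
Any homomorphism $a\!:C^{\circ}\to\GG_{a}$ extends to $C$, by transfer.
Since $G_{\Omega}/C$ is affine, the associated $\GG_{a}$-torsor is
trivial. So there is a regular function $u$ on $G_{\Omega}$ with
$u(gc)=u(g)+a(c)$ for $c\in C$. For the action by left translation,
$g\mapsto gu-u$ is an algebraic $1$-cocycle with values in
$B\ten_{K}\Omega$. Its derivative $\kappa$ satisfies
$$ \kappa(x)(\chi)=-da(x)\qquad (x\in\fc)\;.$$
The linear forms on $\fc$ which arise in this way from cocycles thus span
a space of dimension at least $i-r$.

The cocycles with values in $B\ten_{K}\Omega$ are spanned over $\Omega$
by the cocycles of $G$ with values in $B$. Each of the latter takes its
values in $e'^{-1}S$, for some semi-invariant $e'$. If $e''$ is a nonzero
homogeneous component of $e'$, then $e''/e'\in K$. Such a cocycle is
therefore a $K$-linear combination of cocycles with values in the spaces
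$e''^{-1}S^{j}(\fg)$. We can hence choose $i-r$ of these homogeneous
cocycles, with a common homogeneous denominator $e$, whose derivatives
$\kappa_{l}$ give linearly independent forms on $\fc$.

Extend each $\kappa_{l}$ to a derivation of $\Frac S$. The element
$\kappa_{l}(f_{j})\in\Omega$ is the value of the corresponding form on
the differential of $f_{j}$ at $\chi$. Thus the matrix
$(\kappa_{l}(f_{j}))_{j\leq i}$ has rank $i-r$.

Let $s\!:S\to U$ be the symmetrization map, and put $E=s(e)$. The map
$e^{-1}y\mapsto E^{-1}s(y)$ is $G$-equivariant, and carries our cocycles
to algebraic cocycles with values in $E^{-1}U$. Their derivatives extend
to derivations $\delta_{l}$ of $U$. An algebraic cocycle with values in
$W$ defines an extension of the trivial module by $W$, and this gives
(i).

Write $f_{j}=y_{j}/y_{j}'$ with homogeneous semi-invariants $y_{j}$ and
$y_{j}'$, and put $z_{j}=s(y_{j}')^{-1}s(y_{j})$. These elements are
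central, and so are the $\delta_{l}(z_{j})$. The filtration of $U$
extends to its division ring of fractions. If $\kappa_{l}$ has degree
$\nu_{l}$, then $\delta_{l}$ raises this filtration by at most $\nu_{l}$,
and induces $\kappa_{l}$ on the associated graded ring. A nonzero minor
of $(\kappa_{l}(f_{j}))$ is therefore the principal symbol of the
corresponding minor of $(\delta_{l}(z_{j}))$, which proves (ii).
\end{proof}

\begin{lem} \label{lemA.3}
There is a connected solvable subgroup $P\subset G_{\Omega}$ of
codimension $d$ which contains $T$, and whose Lie algebra $\fp$ satisfies
$\chi([\fp,\fp])=0$.
\end{lem}

\begin{proof}
Over an algebraically closed field of characteristic $0$, a linear form
whose stabilizer has minimal dimension admits a solvable polarization
\cite[1.12.16]{Dix}. That is, there is a solvable subalgebra $\fp$ which
is a maximal isotropic subspace for $\chi([\;,\;])$. It has codimension
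$d$ and contains $\fc$. The algebraic hull of $\fp$ has the same derived
algebra as $\fp$, so it is isotropic, and hence equal to $\fp$. Take for
$P$ the corresponding connected subgroup.
\end{proof}

\end{document}
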